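\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Lip}{Lip}

\title{Weak Hyperbolicity and Property (T) Without Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schmidt's theorem that a volume preserving
weakly hyperbolic action of a higher rank lattice on a torus induces
a weakly hyperbolic representation on the fundamental group, and of
the statement about Kazhdan groups on which it rests. The proof
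compares two elementary estimates for the $L^1$ modulus of continuity
of an equivariant map. It uses no invariant foliations, ergodic
theorems or Sobolev spaces. It applies to $C^1$ actions, and does not
require the action to lift to the universal cover.

By a separate argument, we also shorten the proof that $C^2$ volume
preserving weakly hyperbolic actions of arbitrary discrete groups
are ergodic.
\end{abstract}

\section{Introduction}

This article concerns the linear data of weakly hyperbolic actions on
tori. These actions were introduced by Margulis and Qian \cite{MQ}.
They contain finitely many partially hyperbolic diffeomorphisms whose
stable bundles together span the tangent bundle. For an action of a
higher rank lattice, Margulis and Qian built a semiconjugacy to the
linear model under the assumption that the representation on
$\pi_1(\T^n)$ is weakly hyperbolic (see also \cite{FW}). Schmidt
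\cite[Theorem 5.2]{S} proved that this assumption holds for every
$C^2$ volume preserving weakly hyperbolic action that lifts to
$\R^n$. He deduced this from the fact that, for such an action of any
Kazhdan group, the representation has no nonzero isometric direct
summand \cite[Theorem 4.3]{S}. The place of these results in Zimmer's
program is described in \cite[Section 7]{F}.

We know of no earlier proof other than Schmidt's, which runs as
follows. Property (T) corrects the projection onto an isometric
summand to a measurable equivariant map $u$. A Hopf argument shows
that $u$ is Lipschitz along almost every stable leaf. A strong form
of absolute continuity, the microlocal regularity theorem of Rauch
and Taylor \cite{RT}, and repeated Sobolev embeddings then make $u$
continuous. Finally, an accessibility theorem from control theory
shows that $u$ is constant, so that the summand is zero.

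We keep the first step, which uses a cocycle from \cite{MQ}, and
replace all the others by two inequalities for the $L^1$ modulus of
continuity $\omega$ of $u$. Property (T) produces $u$ as an
exponentially fast limit of maps whose Lipschitz constants grow at
most exponentially. This gives
\[
\omega(t)\le Ct^{\alpha}\qquad\text{for some }\alpha>0.
\]
Weak hyperbolicity splits a small translation into a fixed number of
steps, each of which some group element shortens by any prescribed
factor $\epsilon$. This gives
\[
\omega(t)\le K\omega(\epsilon t)\qquad\text{for small }t,
\]
with $K$ independent of $\epsilon$. Once $K\epsilon^\alpha<1$, the two
inequalities force $\omega=0$. The only outside results in this
argument are the existence of Kazhdan pairs and Delorme's fixed point
theorem. The outcome is Theorem \ref{kazhdan} for Kazhdan groups and
Theorem \ref{lattice} for lattices. They contain Schmidt's two
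theorems, with $C^1$ in place of $C^2$ and with no lifting hypothesis.

The idea behind the first inequality is not new. Fisher and Margulis
\cite{FM} obtain regularity of fixed points of Kazhdan groups by
playing exponential convergence of averages against growth of
derivatives. In a related direction, DeWitt and Dolgopyat \cite{DD}
obtain fractional Sobolev regularity of invariant functions for
certain random systems. DeWitt, Dolgopyat and Zhang \cite{DDZ} combine
that regularity with stable manifolds and a multilinear Kakeya estimate
to prove ergodicity. Our contribution is the second inequality, and the
observation that it makes any positive exponent $\alpha$ sufficient.

The last section treats Schmidt's ergodicity theorem
\cite[Theorem 3.5]{S}, in which the group is arbitrary. There we still
use the classical absolute continuity of stable foliations, but the
Rauch--Taylor theorem and accessibility are again unnecessary. Nothing
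in the earlier sections depends on that one.

\section{Background}

This section fixes notation and records what we need about the action
and about the group.

\subsection{Weakly Hyperbolic Actions}

Let $M$ be a closed connected Riemannian manifold with normalized
volume $\mu$. A partially hyperbolic diffeomorphism $f$ of $M$ has a
continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$. Until
Section \ref{ergodic}, we use only that the stable bundle $E^s$ is
continuous and that
\begin{equation}\label{contract}
\sup_{x\in M}\big\|df^m|_{E^s(x)}\big\|\longrightarrow 0
\qquad\text{as }m\to\infty .
\end{equation}

\begin{Def}
A $\mu$-preserving action $\rho:\Gamma\to\Diff^1(M)$ is \emph{weakly
hyperbolic} if $\rho(\Gamma)$ contains partially hyperbolic elements
$f_1,\dots,f_k$ whose stable bundles satisfy $E^s_1+\dots+E^s_k=TM$.
\end{Def}

On $\T^n=\R^n/\Z^n$ we measure vectors with the Euclidean norm, which
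does not affect \eqref{contract}. We identify functions on $\T^n$ with
periodic functions on $\R^n$, and write $\|w\|_1=\int_{\T^n}|w|\,dx$.
Each single map $\rho(\gamma)$ has lifts $F:\R^n\to\R^n$. They satisfy
\[
F(x+z)=F(x)+\pi(\gamma)z\qquad(z\in\Z^n),
\]
where $\pi:\Gamma\to\GL(n,\Z)$ is the representation on the fundamental
group. Let $\kappa$ be the ratio of the maximum to the minimum of the
density $d\mu/dx$. Since $\mu$ is invariant,
\begin{equation}\label{volume}
\|w\circ F\|_1\le\kappa\|w\|_1
\end{equation}
for every periodic $w$ and every lift $F$ of every $\rho(\gamma)$.

\subsection{Kazhdan Groups}

A discrete group $\Gamma$ with property (T) has a \emph{Kazhdan pair}
$(S,\delta)$, with $S\subset\Gamma$ finite and $0<\delta<1$. This means
that in any orthogonal representation on a Hilbert space without
nonzero invariant vectors, every vector $w$ satisfies
$\|sw-w\|\ge\delta\|w\|$ for some $s\in S$ \cite[Chapter 1]{BHV}. We
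fix such a pair and put $\theta=\sqrt{1-\delta^2/4}<1$.

\begin{Thm}[{\cite{D}, \cite[Theorem 2.12.4]{BHV}}]\label{delorme}
Every action of a Kazhdan group by affine isometries of a real Hilbert
space has a fixed point.
\end{Thm}

The following quantitative form is standard.

\begin{Lem}\label{midpoint}
For such an action, let $v_0$ be any point and let $u$ be the fixed
point nearest to $v_0$. There are $s_0,s_1,\ldots\in S$ such that the
points $v_{m+1}=\frac12(v_m+s_mv_m)$ satisfy
$\|v_m-u\|\le\theta^m\|v_0-u\|$.
\end{Lem}

\begin{proof}
The fixed points form a nonempty closed affine subspace, so $u$ exists.
Take $u$ as the origin. The action is then linear, and $v_0$ lies in
the orthogonal complement of the invariant vectors. This complement is
invariant, so it contains every $v_m$. Choose $s_m$ with
$\|s_mv_m-v_m\|\ge\delta\|v_m\|$. By the parallelogram law,
$\|v_{m+1}\|^2=\|v_m\|^2-\frac14\|s_mv_m-v_m\|^2\le\theta^2\|v_m\|^2$.
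\end{proof}

\section{Weak Hyperbolicity and the Modulus of Continuity}

In this section $\rho$ is a $C^1$ volume preserving weakly hyperbolic
action of an arbitrary group on $\T^n$, and $V$ is a finite dimensional
Euclidean space. We consider a Borel map $u:\R^n\to V$ which is the sum
of a linear map and an integrable periodic map. The increments
$u(\cdot+h)-u$ are then periodic, and we set
\[
\omega(t)=\sup_{|h|\le t}\|u(\cdot+h)-u\|_1 .
\]

\begin{Def}
The map $u$ is \emph{equivariant} if, for each lift $F$ of each
$\rho(\gamma)$, there is an isometry $T$ of $V$ such that
$u\circ F=T\circ u$ almost everywhere.
\end{Def}

We show that the modulus of an equivariant map cannot decay like a
power of $t$ unless it vanishes. Let $G_r(x)$ be the average of
$|u(y)-u(x)|$ over $y$ in the ball $B(x,r)$. The function $G_r$ is
periodic, and Fubini's theorem gives
\begin{equation}\label{G}
\|G_r\|_1\le\omega(r).
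\end{equation}
The next lemma is the averaging device familiar from the proof of
Morrey's inequality.

\begin{Lem}\label{two}
If $|a-b|\le r$, then $|u(a)-u(b)|\le 2^n\big(G_r(a)+G_r(b)\big)$.
\end{Lem}

\begin{proof}
Average the inequality $|u(a)-u(b)|\le|u(y)-u(a)|+|u(y)-u(b)|$ over
$y\in B(\frac{a+b}2,\frac r2)$. This ball lies in both $B(a,r)$ and
$B(b,r)$, and has $2^{-n}$ times their volume.
\end{proof}

\begin{Prop}\label{scale}
Suppose that $u$ is equivariant, and let $K=2^{n+2}k\kappa$. For every
$\epsilon>0$ there is $t_0>0$ such that
$\omega(t)\le K\omega(\epsilon t)$ whenever $0<t\le t_0$.
\end{Prop}

\begin{proof}
We first split vectors into nearly stable parts. Let $\Pi_i(x)$ be the
orthogonal projection of $\R^n$ onto $E^s_i(x)$. The stable bundles
span, so $\sum_j\Pi_j$ is positive definite. The matrix fields
$\Pi_i(\sum_j\Pi_j)^{-1}$ are therefore continuous and periodic, have
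images in $E^s_i$, and sum to $I$. By \eqref{contract}, if $F_i$ is a
lift of a high enough power of $f_i$, then
$\|dF_i\,\Pi_i(\sum_j\Pi_j)^{-1}\|\le\epsilon/4$ everywhere. Fix these
$F_i$, and convolve all $k$ fields with one sufficiently narrow
mollifier. We obtain smooth periodic matrix fields $A_i$ with
\[
A_1+\dots+A_k=I,\qquad \|dF_i(x)A_i(x)\|\le\epsilon/2\quad
\text{for all }x .
\]

For $|h|\le t$, pass from $g_0(x)=x$ to $g_k(x)=x+h$ through the maps
\[
g_i(x)=x+\big(A_1(x)+\dots+A_i(x)\big)h .
\]
As $t\to0$, they tend to the identity in the $C^1$ topology, uniformly
in $h$. Hence, for $t$ below some $t_0$, the following hold.
\begin{itemize}
\item[(a)] Each $g_i$ covers a diffeomorphism of $\T^n$ with Jacobian
at least $\frac12$.
\item[(b)] $|F_i(g_ix)-F_i(g_{i-1}x)|\le\epsilon t$ for all $x$ and
all $1\le i\le k$.
\end{itemize}
To see (b), note that $g_ix-g_{i-1}x=A_i(x)h$, and that the segment
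between these two points lies within $O(t)$ of $x$. Since $dF_i$ is
uniformly continuous, $\|dF_i(y)A_i(x)\|\le\epsilon$ for all $y$ on the
segment once $t$ is small. Integrating along the segment gives (b).

By equivariance, $|u(a)-u(b)|=|u(F_ia)-u(F_ib)|$ for all $a$ and $b$
outside a null set. By (a), the points $g_ix$ and $g_{i-1}x$ avoid that
set for almost every $x$. For such $x$, (b) and Lemma \ref{two} give
\begin{align*}
|u(g_ix)-u(g_{i-1}x)|&=|u(F_ig_ix)-u(F_ig_{i-1}x)|\\
&\le 2^n\big(G_{\epsilon t}(F_ig_ix)+G_{\epsilon t}(F_ig_{i-1}x)\big).
\end{align*}
By (a), \eqref{volume} and \eqref{G}, each of the two terms in
parentheses has integral at most $2\kappa\,\omega(\epsilon t)$ over
$\T^n$. Summing over $i$ yields
$\|u(\cdot+h)-u\|_1\le K\omega(\epsilon t)$.
\end{proof}

\begin{Cor}\label{constant}
Suppose that $u$ is equivariant and that $\omega(t)\le Ct^\alpha$ for
some $C,\alpha>0$ and all $0<t\le1$. Then $u$ is almost everywhere
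constant.
\end{Cor}

\begin{proof}
Choose $\epsilon\in(0,1)$ with $K\epsilon^\alpha<1$, and fix
$0<t\le\min(t_0,1)$. Iterating Proposition \ref{scale} gives
\[
\omega(t)\le K^m\omega(\epsilon^mt)\le C(K\epsilon^\alpha)^m
\longrightarrow0 .
\]
So $u(\cdot+h)=u$ almost everywhere for all small $h$. Small vectors
generate $\R^n$, so the same holds for every $h$.
\end{proof}

\section{Isometric Quotients are Trivial}

Now let $\Gamma$ be a discrete Kazhdan group acting on $\T^n$ by $C^1$
volume preserving diffeomorphisms. Suppose we are given an orthogonal
representation $R:\Gamma\to O(V)$ and a linear map $P:\R^n\to V$ with
\begin{equation}\label{intertwine}
P\pi(\gamma)=R(\gamma)P\qquad(\gamma\in\Gamma).
\end{equation}
We correct $P$ to a map to which Corollary \ref{constant} applies.

\begin{Prop}\label{exist}
There is an equivariant map $u=P+\sigma$, with $\sigma\in L^2(\T^n,V)$,
such that $\omega(t)\le Ct^\alpha$ for some $C,\alpha>0$ and all
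$0<t\le1$.
\end{Prop}

\begin{proof}
Let $\mathcal A$ be the space $P+L^2(\T^n,\mu;V)$ modulo constant maps.
It is an affine Hilbert space. For $v\in\mathcal A$ and a lift $F$ of
$\rho(\gamma)$, set
\[
\gamma v=R(\gamma)\circ v\circ F^{-1}.
\]
By \eqref{intertwine}, $(\gamma v)(x+z)=(\gamma v)(x)+Pz$ for
$z\in\Z^n$, so $\gamma v\in\mathcal A$. Another choice of lift changes
$F^{-1}$ by an integer vector, and so changes $\gamma v$ by a constant.
Thus the formula defines an affine action of $\Gamma$ on $\mathcal A$.
The action is isometric because $R$ is orthogonal and $\mu$ is
invariant.

Apply Lemma \ref{midpoint} with $v_0=P$, and represent the fixed point
by a Borel map $u$. Being fixed means that $u\circ F-R(\gamma)u$ is
almost everywhere constant, so $u$ is equivariant. Let $L\ge1$ be a
common Lipschitz constant for the lifts of $\rho(s)^{-1}$, $s\in S$.
Then $\Lip(v_{m+1})\le L\Lip(v_m)$. The density of $\mu$ is bounded
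below, so the norm of $L^2(\mu)$ controls $\|\cdot\|_1$. After adding
suitable constants to the $v_m$, we therefore have
\[
\|u-v_m\|_1\le C_0\theta^m,\qquad \Lip(v_m)\le C_0L^m
\]
for some $C_0$ and all $m\ge0$. It follows that
\[
\omega(t)\le 2C_0\theta^m+C_0L^mt .
\]
Put $\eta=\theta/L<1$ and define $\alpha>0$ by $\eta^\alpha=\theta$.
Given $0<t\le1$, choose $m$ with $\eta^{m+1}<t\le\eta^m$. Then
$\omega(t)\le3C_0\theta^m\le3C_0\theta^{-1}t^\alpha$.
\end{proof}

\begin{Thm}\label{kazhdan}
Let $\rho$ be a $C^1$ volume preserving weakly hyperbolic action of a
discrete Kazhdan group on $\T^n$. Then $\pi$ has no nonzero quotient
representation preserving an inner product. In particular, if
$\R^n=V\oplus W$ is a $\pi$-invariant splitting and $\pi$ acts
isometrically on $V$, then $V=\{0\}$.
\end{Thm}

\begin{proof}
Let $P:\R^n\to V$ be the projection onto such a quotient. The map $u$
of Proposition \ref{exist} is almost everywhere constant by Corollary
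\ref{constant}. Hence $Pz=u(x+z)-u(x)=0$ for every $z\in\Z^n$ and almost
every $x$. So $P=0$ and $V=\{0\}$.
\end{proof}

\begin{Rem}
These $C^1$ actions are also ergodic. Take $V=\R$, $R$ trivial and
$P=0$. The proof of Proposition \ref{exist} works with any Lipschitz
periodic function as $v_0$, and $u$ is then the orthogonal projection
of $v_0$ onto the invariant functions. By Corollary \ref{constant} this
projection is constant, and Lipschitz functions are dense in $L^2$.
\end{Rem}

\section{Higher Rank Lattices}

In this section $\Gamma$ is a lattice in a connected semisimple real Lie
group all of whose almost simple factors have real rank at least two.
We use the same two facts about $\Gamma$ as \cite{S}. First, it has
property (T) \cite{BHV}. Second, the image of a finite dimensional real
representation of $\Gamma$ has semisimple Zariski closure
\cite[Chapter IX, 5.7]{Mar}, so every invariant subspace has an
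invariant complement.

\begin{Def}[\cite{MQ}]
The representation $\pi$ is \emph{weakly hyperbolic} if there is no
nonzero invariant subspace of $\R^n$ on which the Zariski closure of
$\pi(\Gamma)$ acts as a precompact group.
\end{Def}

\begin{Thm}\label{lattice}
If $\rho:\Gamma\to\Diff^1(\T^n)$ is a volume preserving weakly
hyperbolic action, then $\pi$ is weakly hyperbolic.
\end{Thm}

\begin{proof}
Let $V$ be an invariant subspace on which $\pi(\Gamma)$ is precompact.
Averaging over the closure of $\pi(\Gamma)|_V$ gives an invariant inner
product on $V$. Since $V$ has an invariant complement, Theorem
\ref{kazhdan} shows that $V=\{0\}$.
\end{proof}

The application to rigidity is unchanged from \cite[Corollary 5.3]{S}.
If $\rho$ is also $C^2$ and lifts to an action on $\R^n$, then Theorem
\ref{lattice} supplies the hypothesis of \cite[Theorem 6.10]{MQ}, in the
form given in \cite{FW}. Hence there is a continuous map $\phi$ of
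$\T^n$, homotopic to the identity, with
$\phi\circ\rho(\gamma)=\pi(\gamma)\circ\phi$ for all $\gamma$ in a
subgroup of finite index.

\section{Ergodicity for General Groups}\label{ergodic}

Without property (T) we have no estimate like that of Proposition
\ref{exist}, and we rely instead on two classical results. The first is
the absolute continuity of the stable foliation.

\begin{Thm}[{\cite{PS}, \cite{PeS}; see \cite[Chapter 7]{P}}]\label{ac}
Let $f$ be a $C^2$ volume preserving partially hyperbolic
diffeomorphism of $M^n$, and let $d=\dim E^s$. Each point has a
neighborhood parametrized by a homeomorphism $\Phi(x,y)$ defined on a
product of balls $B^d\times B^{n-d}$, with the following properties.
The maps $\Phi(\cdot,y)$ are $C^2$ embeddings into stable leaves and
depend continuously on $y$ in the $C^2$ topology. Moreover
$\Phi^*\mu=J(x,y)\,dx\,d\nu(y)$ for some measure $\nu$, where $\log J$
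is Lipschitz in $x$, uniformly in $y$.
\end{Thm}

The Lipschitz bound is the usual distortion estimate. The ratio of the
conditional densities at two points $a,b$ of a plaque is
$\prod_{m\ge0}J^s(f^ma)/J^s(f^mb)$, where $J^s$ is the Jacobian of $f$
along the leaves. The second result solves the divergence equation on
a ball.

\begin{Thm}[{\cite{B}; see \cite[Section III.3]{G}}]\label{div}
Let $B\subset\R^n$ be a ball of radius $r$, and let $w\in L^2(B)$ have
mean zero. There are $\psi_1,\dots,\psi_n\in H^1_0(B)$ with
$\sum_j\partial_j\psi_j=w$ and
$\|\nabla\psi_j\|_2+r^{-1}\|\psi_j\|_2\le c_n\|w\|_2$, where $c_n$
depends only on $n$.
\end{Thm}

The proof below combines a weak form of the Hopf argument (compare
\cite{C}) with the freezing of coefficients used in elliptic theory.

\begin{Thm}
A $C^2$ volume preserving weakly hyperbolic action of a discrete group
on a closed connected manifold $M$ is ergodic.
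\end{Thm}

\begin{proof}
Let $u$ be a bounded measurable invariant function, and let $p\in M$.
It suffices to show that $u$ is almost everywhere constant near $p$.

Let $f$ be one of the $f_i$, and take a chart $\Phi$ around $p$ as in
Theorem \ref{ac}. For $1\le l\le d$, the vector field
$X=(\partial_{x_l}\Phi)\circ\Phi^{-1}$ is continuous and tangent to
$E^s$, and the function $q=(\partial_{x_l}\log J)\circ\Phi^{-1}$ is
bounded. For every $C^1$ function $\psi$ compactly supported in the
chart,
\begin{equation}\label{parts}
\int(X\psi+q\psi)\,d\mu
=\iint\partial_{x_l}\big(J\cdot(\psi\circ\Phi)\big)\,dx\,d\nu=0 .
\end{equation}
Let $\varphi\in C^1(M)$. Applying \eqref{parts} to the product of
$\psi$ and $\varphi\circ f^m$, and then using \eqref{contract}, we get
\[
\int(\varphi\circ f^m)(X\psi+q\psi)\,d\mu
=-\int\psi\;d\varphi(df^mX)\,d\mu\longrightarrow0 .
\]
By invariance, $\|u-\varphi\circ f^m\|_{L^1(\mu)}=\|u-\varphi\|_{L^1(\mu)}$
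for all $m$, and we may choose $\varphi$ to make this as small as we
like. Hence $\int u(X\psi+q\psi)\,d\mu=0$. By \eqref{parts}, the same
holds for $u-c$, where $c$ is any constant.

By weak hyperbolicity, $n$ of these fields $X$, taken from the various
$f_i$, form a basis at $p$. Choose smooth coordinates centered at $p$
in which this basis is $e_1,\dots,e_n$. Multiply each of the $n$ fields,
and the corresponding $q$, by the density of $\mu$ normalized to equal
$1$ at $p$. We obtain continuous fields $Y_j$ with $Y_j(0)=e_j$, and
bounded functions $b_j$, such that on any small ball $B=B(0,r)$
\[
\int_B(u-c)\,(Y_j\cdot\nabla\psi+b_j\psi)\,dx=0 .
\]
This holds for $\psi\in C^1_c(B)$, and by density for
$\psi\in H^1_0(B)$. Let $c$ be the mean of $u$ on $B$, put $w=u-c$, and
take $\psi_j$ from Theorem \ref{div}. Then
\begin{align*}
\|w\|_2^2=\sum_j\int_Bw\,\partial_j\psi_j\,dx
&=\sum_j\int_Bw\,\big((e_j-Y_j)\cdot\nabla\psi_j-b_j\psi_j\big)\,dx\\
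&\le c_n\|w\|_2^2\sum_j\Big(\sup_B|e_j-Y_j|+r\sup_B|b_j|\Big).
\end{align*}
The last sum tends to $0$ with $r$. Therefore $w=0$ when $r$ is small.
\end{proof}

\end{document}
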